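# Bubble spaces are cotangent stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennion proved that the bubble space of dimension $d$ in a $q$-shifted symplectic derived stack is a $(q-d)$-shifted symplectic Tate stack. We give a short proof of this theorem. We show that the cotangent stack of any tower of Artin stacks is a symplectic Tate stack, and that the bubble space is the shifted cotangent stack of the space of arcs. The resulting form is exact, and no integration over the formal sphere is needed.

## Introduction

### Context

The formal loops of Kapranov and Vasserot [KV] are an algebraic substitute for smooth loops in a manifold. Hennion extended them to every dimension $d\ge 1$ in [H1, H2], and asked whether they inherit a symplectic form from their target. As these spaces are infinite dimensional, he extended the shifted symplectic geometry of [PTVV] to *Tate stacks*, whose cotangent complex can still be compared with its dual.

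His answer concerns the bubble space $\mathfrak B^d(T)$, the ind-pro-stack of maps from a formal sphere to $T$. It projects to the pro-stack $J$ of $d$-dimensional arcs in $T$.

**Theorem 1** ([H1, Theorem 3]; see Theorem 2.3.2). *Let $T$ be a $q$-shifted symplectic derived Artin stack. Then $\mathfrak B^d(T)$ is a $(q-d)$-shifted symplectic Tate stack, and its cotangent complex is an extension of $\mathbb T_J[d-q]$ by $\mathbb L_J$.*

The only earlier proof known to us is that of [H1, H2], which integrates the form of $T$ over the formal sphere. It needs an evaluation map in ind-pro-ind-pro-stacks, an integration theory for pro-ind-stacks, and a chapter of categorical constructions to make these coherent. Separate base change computations then give the Tate property and non-degeneracy.

### In this article

We replace all of this with two statements. The first does not involve $T$.

**Theorem 2** (see Theorem 1.2.2). *The $s$-shifted cotangent stack of a tower of Artin stacks is an $s$-shifted symplectic Tate stack.*

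**Theorem 3** (see Proposition 2.2.2 and Lemma 2.3.1). *There is an equivalence $\mathfrak B^d(T)\simeq \mathrm T^*[q-d]J$ over $J$.*

The idea is that a bubble is an arc together with a polar part of a vector field along that arc. The residue and the equivalence $\mathbb T_T\simeq\mathbb L_T[q]$ turn this polar part into a covector on $J$. The symplectic form is then the differential of the Liouville form. It is exact, and the closedness of the form on $T$ plays no role. Theorem 1 does not prescribe the form, and we do not compare ours with the integrated one.

One point needs care. The formal sphere is built from spectra of non-connective algebras. In [H1] these are treated as if they were affine, and the bubble space is stated without proof to be an Artin ind-pro-stack. The terms of its defining diagram need not be Artin: for $d=1$ and $T=\mathrm B\mathbb G_m$, one of them is the unipotent loop space $\underline{\mathrm{Map}}(\mathrm B\mathbb G_a,\mathrm B\mathbb G_m)\simeq\hat{\mathbb G}_a\times \mathrm B\mathbb G_m$ of [BN]. Section 2.2 shows that this defect disappears in the ind-pro-object.

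For a single Artin stack, Theorem 2 is due to Calaque [Ca]. We borrow his use of the isotropic fibration, and prove the finite dimensional statement directly from the Leibniz rule. Hennion's proof uses the analogous morphism of exact sequences. Descriptions of finite dimensional mapping stacks as cotangent stacks, in the spirit of Theorem 3, appear in [EY] and [CS]. From [H1] we take only definitions.

### Techniques and conventions

We work over a field $k$ of characteristic zero, in $(\infty,1)$-categories, with cohomological gradings. *Connective* means concentrated in degrees $\le0$, and *coconnective* in degrees $\geq 0$. *Artin stack* means derived Artin stack locally of finite presentation. Evident pullback functors are omitted from the notation.

### Outline

After the preliminaries, Section 1 proves Theorem 2 and Section 2 proves Theorems 3 and 1.

## Preliminaries

### 0.1 Derived algebraic geometry

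We use three standard facts.

**(A)** An Artin stack $T$ has a perfect cotangent complex. For $B$ and $N$ connective, the fibre of $T(B\oplus N)\to T(B)$ at $y$ is $\mathrm{Map}_B(y^*\mathbb L_T,N)$. Fibre products of Artin stacks, and total spaces of perfect complexes on them, are Artin. See [TV].

**(B)** An Artin stack preserves the cartesian squares of connective cdgas whose maps are surjective on $\mathrm H^0$ with nilpotent kernels. See [TV, §1.4] and [GR, Chapter 1].

**(C)** A map $V\to W$ of Artin stacks has a de Rham algebra. It is a graded mixed cdga, functorial in commutative squares, with underlying graded algebra $\Gamma(V,\mathrm{Sym}(\mathbb L_{V/W}[-1]))$. See [PTVV, §1] and [CS]. We write $\mathbf A^j(V/W)=\Gamma(V,\wedge^j\mathbb L_{V/W})$. The differential $d_{\mathrm{dR}}\colon\mathbf A^1\to\mathbf A^2$ factors naturally through the complex $\mathbf A^{2,\mathrm{cl}}$ of closed forms.

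For any cdga $R$, let $\operatorname{Spec}R$ be the stack $D\mapsto\mathrm{Map}(R,D)$ on connective cdgas. Set
$$T(R)=\mathrm{Map}(\operatorname{Spec}R,T)=\lim_{R\to D}T(D).$$

Let $C'\to C$ be a *small extension*, that is, a surjection with one-dimensional kernel between local Artinian algebras with residue field $k$. Then $C'\simeq C\times_{k\oplus k[1]}k$ by [L1, §1.1]. For any cdga $R$ over $C'$, with $\bar R=R\otimes_{C'}k$, we have
$$T(R)\simeq T(R\otimes_{C'}C)\times_{T(\bar R\oplus\bar R[1])}T(\bar R).\tag{1}$$
For $R$ connective this is (B). The general case follows by writing $\operatorname{Spec}R$ as a colimit of affines, since colimits of stacks commute with base change.

The next lemma is the derived form of a theorem of Toën [To, Corollaire 2.2.3]. We include a proof by coconnectively flat covers, in the manner of Mathew and Mondal [MM].

**Lemma 0.1.1.** *Let $R$ be a cdga with cohomology in degrees $[0,d]$, and let $B$ be a connective cdga. Then $B\otimes R\simeq\Gamma(\operatorname{Spec}(B\otimes R),\mathcal O)$.*

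*Proof.* Call a map $Q\to Q'$ of cdgas a *cover* if it is a transfinite composite of pushouts of the maps $\mathrm{Sym}(k[-i])\to k$ with $i\ge1$. Any map from $Q$ to a connective cdga extends to $Q'$. Repeatedly killing classes of positive degree gives a cover with $Q'$ connective.

A cover adjoins free generators of degree $\ge0$, so the module $Q'/Q$ is an iterated extension of modules $Q[-j]$ with $j\ge0$. If $Q$ is coconnective, then so is $Q'$, and $((Q'/Q)[-1])^{\otimes_Q m}$ lies in degrees $\ge m$. These powers are the fibres of the maps from $Q$ to the partial totalisations of the Čech complex of $Q'$. Hence the forgetful functor from coconnective cdgas to complexes is a sheaf for covers. Its values are coconnective, so it also satisfies descent for hypercovers [L2, §A.5].

Choose inductively an augmented semi-cosimplicial object $R\to Q^\bullet$ in which each $Q^m$ is a connective, hence discrete, cover of its latching object. Descent gives $R\simeq\operatorname{Tot}Q^\bullet$. For $D$ connective, $\mathrm{Map}(Q^\bullet,D)\to\mathrm{Map}(R,D)$ is a hypercover of spaces, so $\operatorname{Spec}R\simeq\operatorname{colim}\operatorname{Spec}Q^\bullet$. The complex to be computed is therefore
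$$\operatorname{Tot}(B\otimes Q^\bullet)\simeq\prod_{i\geq0} \mathrm H^{-i}(B)[i]\otimes R\simeq B\otimes R,$$
where the last step uses that $R$ is bounded. ∎

### 0.2 Tate stacks

We spell out the definitions of [H1, Chapter 2] in the case we need. They are invariant under equivalences of ind-pro-stacks.

Let $X=\operatorname{colim}_n\lim_{p\ge n}X_{n,p}$ be an ind-pro-object in Artin stacks, indexed by integers $0\le n\le p$. Set $X_m=\lim_pX_{m,p}$ and $\mathcal C_m=\operatorname{colim}_p\mathbf{Perf}(X_{m,p})$. A module on $X$ is a compatible family of objects of the categories $\mathbf{Pro}\,\mathbf{Ind}(\mathcal C_m)$. It is a *Tate module* if each member is obtained from $\mathbf{Ind}(\mathcal C_m)$ and $\mathbf{Pro}(\mathcal C_m)$ by extensions and retracts.

The cotangent complex is
$$\mathbb L_X|_{X_m}=\lim_{n\ge m}\operatorname*{colim}_{p\ge n}\mathbb L_{X_{n,p}}.$$
It does corepresent derivations. For a connective pro-ind-module $E=\lim_\gamma\operatorname{colim}_\delta E_{\gamma\delta}$ on $X_m$, the space of maps $X_m[E]\to X$ under $X_m$ and the space $\mathrm{Map}(\mathbb L_X,E)$ both unwind to
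$$\lim_\gamma\operatorname*{colim}_n\lim_p\operatorname*{colim}_\delta\mathrm{Map}(\mathbb L_{X_{n,p}},E_{\gamma\delta}).$$
One calls $X$ a *Tate stack* if $\mathbb L_X$ is a Tate module.

Tensor products are computed termwise. If $E$ is an ind-object or a pro-object of $\mathcal C_m$, with termwise dual $E^\vee$, the formula for maps of pro-ind-objects gives
$$\mathrm{Map}(\mathcal O,E\otimes E')\simeq\mathrm{Map}(E^\vee,E')\tag{2}$$
for every $E'$. By extensions and retracts, every Tate module $E$ has a Tate dual satisfying (2), and duality is exact. We set $\mathbb T_X=\mathbb L_X^\vee$.

An $s$-shifted closed 2-form on $X$ is a point $\omega$ of $\lim_n\operatorname{colim}_p\mathrm{Map}(k,\mathbf A^{2,\mathrm{cl}}(X_{n,p})[s])$. It gives a section of $\mathbb L_X\otimes\mathbb L_X[s]$. On a Tate stack, (2) turns this section into a map $\omega^\flat\colon\mathbb T_X\to\mathbb L_X[s]$. The form is *symplectic* if $\omega^\flat$ is an equivalence.

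## 1. Cotangent stacks of towers

### 1.1 Forms vanishing on the fibres

**Definition 1.1.1.** For a map $V\to W$ of Artin stacks, let $\mathbf N^j(V/W)$ be the fibre of $\mathbf A^j(V)\to\mathbf A^j(V/W)$.

These complexes form a graded mixed module over the de Rham algebra of $V$, functorially in commutative squares. We have $\mathbf N^1(V/W)=\Gamma(V,\mathbb L_W)$.

A point $\eta$ of $\mathbf N^2(V/W)[s]$ gives an antisymmetric section of $\mathbb L_V\otimes\mathbb L_V[s]$, with a null-homotopy of its image in $\mathbb L_{V/W}\otimes\mathbb L_{V/W}[s]$. Its image in $\mathbb L_{V/W}\otimes\mathbb L_V[s]$ therefore lifts to a section $\sigma(\eta)$ of $\mathbb L_{V/W}\otimes\mathbb L_W[s]$, which we call its *symbol*. In terms of maps, $\eta$ is a morphism of exact sequences
$$\begin{array}{ccccc}
\mathbb T_{V/W}&\to&\mathbb T_V&\to&\mathbb T_W\\
\downarrow{\scriptstyle\sigma(\eta)}&&\downarrow{\scriptstyle\eta^\flat}&&\downarrow\\
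\mathbb L_W[s]&\to&\mathbb L_V[s]&\to&\mathbb L_{V/W}[s].
\end{array}\tag{3}$$
By antisymmetry, the right vertical map is the transpose of $\sigma(\eta)$, up to sign.

The symbol is linear over functions. For $\beta\in\mathbf A^1(V)$ and $e\in\mathbf N^1(V/W)$, it sends $\beta\cdot e$ to $\pm\beta\otimes e$. Indeed, the other term $e\otimes\beta$ of the antisymmetrisation is killed by the null-homotopy defining the lift. For a function $t$ of any degree, the Leibniz rule thus gives, on cohomology classes,
$$\sigma(d_{\mathrm{dR}}(te))=\pm\, d_{\mathrm{dR}}t\otimes e\ \pm\ t\,\sigma(d_{\mathrm{dR}}e).\tag{4}$$

**Lemma 1.1.2** (Calaque). *Let $V=\mathrm T^*[s]W$ be the total space of $\mathbb L_W[s]$, and let $\lambda\in\mathbf N^1(V/W)[s]$ be its tautological section. Then $\sigma(d_{\mathrm{dR}}\lambda)\colon\mathbb T_{V/W}\to\mathbb L_W[s]$ is an equivalence.*

*Proof.* Both complexes are perfect. It therefore suffices to check this on the fibre $Z$ over each point $w\colon\operatorname{Spec}\kappa\to W$, where $\kappa$ is a finite extension of $k$.

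Choose a homogeneous basis $(e_i)$ of the cohomology of $w^*\mathbb L_W=\mathbf N^1(\operatorname{Spec}\kappa/W)$. The stack $Z$ is the total space of $w^*\mathbb L_W[s]$. Let $(t_i)$ be its dual linear coordinates. Their differentials form a basis of $\mathbb L_{Z/\kappa}$, and $\lambda$ pulls back to $\sum t_ie_i$ in $\mathbf N^1(Z/W)[s]$.

Apply (4) to the map $Z\to W$, and project along $\mathbb L_{Z/W}\to\mathbb L_{Z/\kappa}$. The classes $\sigma(d_{\mathrm{dR}}e_i)$ come from $\mathbb L_{\operatorname{Spec}\kappa/W}\otimes\mathbb L_W$, so the projection kills them. The composite $\mathbb L_{V/W}|_Z\to\mathbb L_{Z/W}\to\mathbb L_{Z/\kappa}$ is the base change equivalence. Under this equivalence we find
$$\sigma(d_{\mathrm{dR}}\lambda)|_Z=\sum_i\pm\, d_{\mathrm{dR}}t_i\otimes e_i,$$
which is non-degenerate. ∎

### 1.2 A symplectic Tate structure

Let $Y_0\leftarrow Y_1\leftarrow\cdots$ be a tower of Artin stacks, defining a pro-stack $Y$. Its cotangent complex is the ind-perfect module $\mathbb L_Y=\operatorname{colim}_p\mathbb L_{Y_p}$.

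**Definition 1.2.1.** For $n\le p$, let $X_{n,p}=Y_p\times_{Y_n}\mathrm T^*[s]Y_n$ be the total space of $\mathbb L_{Y_n}[s]$ over $Y_p$. The projections of the tower give transition maps in $p$, and pullback of covectors gives transition maps in $n$. We set
$$\mathrm T^*[s]Y=\operatorname*{colim}_n\lim_{p\ge n}X_{n,p}.$$

**Theorem 1.2.2.** *The ind-pro-stack $X=\mathrm T^*[s]Y$ is a Tate stack with a canonical exact $s$-shifted symplectic form. There is an exact sequence of Tate modules on $X$*
$$\mathbb L_Y\to\mathbb L_X\to\mathbb T_Y[-s].$$

*Proof.* *The Tate property.* Each $X_{n,p}$ is Artin by (A). Consider on $X_m$ the exact sequences
$$\mathbb L_{Y_p}\to\mathbb L_{X_{n,p}}\to\mathbb L_{X_{n,p}/Y_p}\qquad(m\le n\le p).$$
The left term does not depend on $n$. By base change, the right term does not depend on $p$. Applying $\lim_n\operatorname{colim}_p$ gives an exact sequence, compatible with changing $m$,
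$$\mathbb L_Y\to\mathbb L_X\to P,\qquad P=\lim_n\mathbb L_{X_{n,n}/Y_n}.\tag{5}$$
On each $X_m$ the left term is ind-perfect and the right term is pro-perfect. So $X$ is a Tate stack.

*The form.* The tautological section of $\mathbb L_{Y_n}[s]$ and the map $\mathbb L_{Y_n}\to\mathbb L_{Y_p}$ define $\lambda_{n,p}\in\mathbf N^1(X_{n,p}/Y_p)[s]$. By the definition of the transition maps
$$X_{n,n}\leftarrow X_{n,p}\to X_{p,p},$$
both $\lambda_{n,n}$ and $\lambda_{p,p}$ pull back to $\lambda_{n,p}$.

A point in the limit of a tower of spaces is just a sequence of points and connecting paths. The case $p=n+1$ therefore defines a point $\lambda$ of
$$\lim_n\operatorname*{colim}_p\mathrm{Map}(k,\mathbf N^1(X_{n,p}/Y_p)[s]),$$
with no further coherence to check. Let $\omega=d_{\mathrm{dR}}\lambda$. It is an exact, hence closed, $s$-shifted 2-form on $X$, and its underlying form lifts to $\mathbf N^2$.

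*Non-degeneracy.* We work on a fixed $X_m$. The symbol is natural, and tensor products are termwise. Applying $\lim_n\operatorname{colim}_p$ to the sections defining (3), and using (2), we obtain a morphism of exact sequences
$$\begin{array}{ccccc}
P^\vee&\to&\mathbb T_X&\to&\mathbb T_Y\\
\downarrow{\scriptstyle\sigma}&&\downarrow{\scriptstyle\omega^\flat}&&\downarrow\\
\mathbb L_Y[s]&\to&\mathbb L_X[s]&\to&P[s].
\end{array}$$
The left map is a map of ind-objects
$$\sigma\colon\operatorname*{colim}_n\mathbb T_{X_{n,n}/Y_n}\to\operatorname*{colim}_n\mathbb L_{Y_n}[s].$$
On the $n$-th term it is given by $\sigma_n=\sigma(d_{\mathrm{dR}}\lambda_{n,n})$, which is an equivalence by Lemma 1.1.2. For $n\le p$, the maps $\sigma_n$ and $\sigma_p$ commute up to homotopy with the transition maps, because both composites are $\sigma(d_{\mathrm{dR}}\lambda_{n,p})$. Hence $\pi_0\mathrm{Map}(c,\sigma)$ is a colimit of bijections for every $c\in\mathcal C_m$, and $\sigma$ is an equivalence.

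The right vertical map is, up to sign and shift, the dual map of pro-objects. It is an equivalence too, and therefore so is $\omega^\flat$. It also identifies $P$ with $\mathbb T_Y[-s]$, so (5) is the announced sequence. ∎

## 2. Bubble spaces

### 2.1 Definition

Let $T$ be an Artin stack. Put $A=k[x_1,\dots,x_d]$ and $A_n=A/(x_1^n,\dots,x_d^n)$. The module $M_n=\mathbb R\mathrm{Hom}_A(A_n,A)$ is computed by the Koszul complex
$$K_n=\bigotimes_{i=1}^d\big(k[x_i]\hookrightarrow x_i^{-n}k[x_i]\big).$$
Here the tensor product is over $k$, each factor sits in degrees $0$ and $1$, and the transition maps are the inclusions. The residue, that is, the coefficient of $(x_1\cdots x_d)^{-1}$, gives
$$M_n\simeq\mathrm{Hom}_k(A_n,k)[-d].\tag{6}$$
It identifies $M_n\to M_{n+1}$ with the transpose of $A_{n+1}\to A_n$.

**Definition 2.1.1** ([H1, §3.2.2]). The bubble space is the ind-pro-stack $\mathfrak B^d(T)=\operatorname{colim}_m\mathfrak B_m$, where
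$$\mathfrak B_m=\lim_{p\ge m}\underline{\mathrm{Map}}(\operatorname{Spec}(A_p\oplus M_m),T).$$
The arc space is $J=\mathfrak B_0=\lim_pJ_p$, where $J_p(B)=T(B\otimes A_p)$. We write $s_m\colon\mathfrak B_m\to\mathfrak B^d(T)$ for the structural maps, and $r\colon\mathfrak B^d(T)\to J$ for the projection induced by $A_p\oplus M_m\to A_p$.

**Lemma 2.1.2.** *The stack $J_p$ is Artin. Its tangent complex at $y\in T(B\otimes A_p)$ is $y^*\mathbb T_T$, viewed as a $B$-module.*

*Proof.* The stack $J_0$ is a point. For $p\geq1$, the algebra $A_p$ is obtained from $k$ by finitely many small extensions. By (1) and (A), each of them amounts to a fibre product with $T$ over the total space of $\mathbb T_T[1]$. So $J_p$ is Artin. The tangent complex is given by (A), applied to $(B\oplus N)\otimes A_p$. ∎

### 2.2 Linearisation

Let $(U_\alpha)$ be the $d$-th external tensor power of the diagram $0\to k[1]\leftarrow0$. It is a finite diagram with limit $k$, whose final term is $k[d]$ and whose other terms vanish.

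**Definition 2.2.1.** Let $C$ be a connective cdga and $M$ a $C$-module in degrees $\le d$. Define stacks $F(C,M)$ and $G(C,M)$ by
$$F(C,M)(B)=T(B\otimes(C\oplus M)),\qquad G(C,M)(B)=\lim_\alpha T(B\otimes(C\oplus M\otimes U_\alpha)).$$
Let $\rho\colon F\to G$ be the natural map.

The algebras in the definition of $G$ are connective. By (A), therefore,
$$G(C,M)(B)=\{(y,\xi):\ y\in T(B\otimes C),\ \ \xi\in\mathrm{Map}_{B\otimes C}(y^*\mathbb L_T,B\otimes M)\},\tag{7}$$
and $\rho$ is an equivalence when $M$ is connective.

**Proposition 2.2.2.** *The map $\rho$ induces an equivalence of ind-pro-stacks over $J$*
$$\mathfrak B^d(T)=\operatorname*{colim}_n\lim_pF(A_p,M_n)\xrightarrow{\ \sim\ }\operatorname*{colim}_n\lim_pG(A_p,M_n).$$

*Proof.* We replace $M_n$ by its Koszul model, treat the special fibre, and then lift along small extensions.

*Step 1.* For fixed $n$, the natural map of towers of pairs $(A_p,K_n\otimes_AA_p)\to(A_p,M_n)$ is a pro-equivalence (compare [SGA2, Exposé II]). To see this, let
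$$K_{n,p}=\bigotimes_i\big(k[x_i]/x_i^pk[x_i]\hookrightarrow x_i^{-n}k[x_i]/x_i^pk[x_i]\big).$$
This complex of $A_{p+n}$-modules maps quasi-isomorphically to $M_n$, and the quotient maps
$$K_n\otimes_AA_{p+n}\to K_{n,p}\to K_n\otimes_AA_p$$
interleave the towers. We may thus work with $F_{n,p}=F(A_p,K_n\otimes_AA_p)$ and $G_{n,p}=G(A_p,K_n\otimes_AA_p)$, for $n,p\ge1$.

*Step 2.* Take $p=1$, so that $A_p=k$. The complex $K_n\otimes_Ak$ has zero differential, and its part of degree $0$ is $k$. The transition map to $K_{n+1}\otimes_Ak$ is the identity in degree $0$ and vanishes in the other degrees. So the ind-object $\operatorname{colim}_nK_n\otimes_Ak$ is the constant object $k$.

Consequently $\operatorname{colim}_nF_{n,1}$ and $\operatorname{colim}_nG_{n,1}$ are both equivalent to the tangent stack $\Theta=F(k,k)\simeq G(k,k)$. Fibre products of ind-pro-objects are computed termwise. It is therefore enough to show that
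$$F_{n,p}\times_{F_{n,1}}\Theta\longrightarrow G_{n,p}\times_{G_{n,1}}\Theta$$
is an equivalence for all $n$ and $p$.

*Step 3.* Fix a connective $B$ and a point $y\in\Theta(B)=T(B[\epsilon])$, where $B[\epsilon]=B\oplus B$. Put
$$R=B\otimes(A\oplus K_n),\qquad R_\alpha=B\otimes(A\oplus K_n\otimes U_\alpha),$$
so that $R=\lim R_\alpha$. Let $S$ be any of these algebras, and let $\bar S=S\otimes_Ak$. It receives a map from $B[\epsilon]$.

For a connective $A$-algebra $C$ augmented to $k$, let $\Phi(S,C)$ be the fibre of $T(S\otimes_AC)\to T(\bar S)$ at the image of $y$. We must show that
$$\Phi(R,C)\simeq\lim_\alpha\Phi(R_\alpha,C)\tag{8}$$
for $C=A_p$. This is trivial for $C=k$. For a small extension $C'\to C$, formula (1) exhibits $\Phi(S,C')$ as the fibre of $\Phi(S,C)\to\Phi(S,k\oplus k[1])$. By induction on the length, it suffices to prove (8) for $C=k\oplus k[1]$.

In that case (A) gives, with $D$ ranging over connective cdgas,
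$$\Phi(S,k\oplus k[1])\simeq\lim_{\bar S\to D}\mathrm{Map}_{B[\epsilon]}(y^*\mathbb L_T,D[1])\simeq\mathrm{Map}_{B[\epsilon]}(y^*\mathbb L_T,\bar S[1]).$$
The last equivalence is clear for $S=R_\alpha$, which is connective, and follows from Lemma 0.1.1 for $S=R$. Since $\bar R=\lim\bar R_\alpha$, this proves (8). ∎

### 2.3 The symplectic structure

**Lemma 2.3.1.** *An equivalence $\mathbb T_T\simeq\mathbb L_T[q]$ induces equivalences over $J_p$*
$$G(A_p,M_n)\simeq J_p\times_{J_n}\mathrm T^*[q-d]J_n,$$
*natural in $n\le p$.*

*Proof.* Let $y\in J_p(B)$, and let $y_n$ be its image in $J_n(B)$. By (7), the fibre of $G(A_p,M_n)$ at $y$ is
$$\begin{aligned}
\mathrm{Map}_{B\otimes A_p}(y^*\mathbb L_T,B\otimes M_n)
&\simeq\mathrm{Map}_{B\otimes A_p}\big(y^*\mathbb T_T,\mathrm{Hom}_B(B\otimes A_n,B)[q-d]\big)\\
&\simeq\mathrm{Map}_B\big(y^*\mathbb T_T\otimes_{A_p}A_n,B[q-d]\big)\\
&\simeq\mathrm{Map}_B\big(y_n^*\mathbb T_{J_n},B[q-d]\big).
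\end{aligned}$$
The first equivalence uses (6) and the hypothesis, the second is the tensor-hom adjunction, and the third is Lemma 2.1.2. The last space is the fibre of $\mathrm T^*[q-d]J_n$ at $y_n$.

Each step is natural in $B$, $y$, $n$ and $p$. In particular, $M_n\to M_{n+1}$ induces precomposition with $\mathbb T_{J_{n+1}}\to\mathbb T_{J_n}$, which is the transition map of Definition 1.2.1. ∎

**Theorem 2.3.2.** *Let $T$ be a $q$-shifted symplectic Artin stack. Then $\mathfrak B^d(T)$ is a Tate stack with a natural $(q-d)$-shifted symplectic form, which is exact. For every $m$ there is an exact sequence*
$$s_m^*r^*\mathbb L_{\mathfrak B_0}\to s_m^*\mathbb L_{\mathfrak B^d(T)}\to s_m^*r^*\mathbb T_{\mathfrak B_0}[d-q].$$

*Proof.* Proposition 2.2.2 and Lemma 2.3.1 give $\mathfrak B^d(T)\simeq\mathrm T^*[q-d]J$ over $J=\mathfrak B_0$. Apply Theorem 1.2.2 to the tower $(J_p)$, which consists of Artin stacks by Lemma 2.1.2. Then pull the exact sequence back along $s_m$. ∎

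**Remark 2.3.3.** In [H1, §3.2.4] the shift in the last term is printed as $[q-d]$. With the convention $\mathbb T\simeq\mathbb L[q]$, used there and here, it must be $[d-q]$. For instance, if $T$ is a symplectic vector space, the fibres of $r$ have tangent vectors in degree $d$, and hence covectors in degree $-d$.
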